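\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\title{On the existence of a star-shaped plane set maximizing\\
an eigenvalue of the Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximization of Neumann eigenvalues among plane star-shaped open sets
of given area is considered. It is proved that a maximizer exists for
every eigenvalue and, more generally, for every nondecreasing upper
semicontinuous function of finitely many eigenvalues. No bound on the
diameter, the perimeter or the regularity of the boundary is imposed. The
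maximum of the $k$th eigenvalue equals its supremum over star-shaped
domains with analytic boundary, and each maximizing sequence has a
subsequence converging in measure to a maximizer. The main step shows
that a set carrying a definite part of its area on narrow teeth can be
strictly improved.

Bibliography: 16 titles.
\end{abstract}

\section*{Introduction}

Let $0=\mu_0\le\mu_1\le\dots$ be the Neumann eigenvalues of a plane open
set of given area. The disc maximizes $\mu_1$ \cite{Sz,We}, and a pair of
equal discs maximizes $\mu_2$ \cite{GNP,BH}. For $k\ge3$ the existence of
a set maximizing $\mu_k$ is an open problem; see \cite[\S\,7.4]{He} and
\cite{BMO}. Candidates were computed in \cite{AF} by optimizing over
star-shaped domains, and it was proved recently that no finite union of
discs maximizes $\mu_3$ \cite{Ji}. The closest general result is that of
\cite{BMO}, where a maximizer is found among densities $0\le p\le1$; it is
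not known to be the indicator of a set. As far as we know, existence of an
optimal \emph{set} for all $k$ has been available only in classes where
geometry itself prevents a loss of area in the limit, such as convex or
uniformly Lipschitz domains.

In this paper the existence problem is solved in the class of star-shaped
sets. The problem without any geometric restriction is not settled here.
Star-shaped sets do not form a compact class. A sequence of them may
develop a comb, that is, many long teeth separated by narrow slits. The
teeth disappear from the limiting open set, but their area does not. By
\cite{BV}, such a loss of area is precisely what destroys the stability of
the Neumann problem for simply connected plane domains.

We exclude combs by a comparison argument. A small fraction of the teeth
is removed, and material is added at the bottom of the slits. A vibrating
tooth moves more than its base, so its inertia exceeds its area. Hence one
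may add more area than was removed, at almost no cost in the eigenvalues.
The free area in the slits can be arbitrarily small, so all errors must be
small relative to the area moved. For this we use a H\"older estimate that
is uniform over the whole class. The auxiliary tools are known ones:
stream functions, as in \cite{CD,BV}, the hole-filling method \cite{Wi},
and De Giorgi's device of choosing a layer of small energy.

\section{Setting of the problem and main results}

Let $\T=\R/2\pi\mathbb Z$. We identify $\R^2\setminus\{0\}$ with the
cylinder $\cC=\R\times\T$ by $x=e^{t+i\theta}$. The area element is
$d\sigma=e^{2t}dt\,d\theta$; we write $|E|=\sigma(E)$ for $E\subset\cC$,
and $|I|$ for the length of $I\subset\T$. Unless otherwise indicated,
gradients and integrals refer to the flat metric of $\cC$. The Dirichlet
integral is the same in both systems of coordinates.

We denote by $\cS$ the class of sets
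$$
\Omega=\{(t,\theta):\ t<h(\theta)\},\qquad 0<|\Omega|<\infty,
$$
where the \emph{profile} $h:\T\to[-\infty,+\infty]$ is lower
semicontinuous. These are the open sets of finite positive area that are
star-shaped with respect to the origin, the origin itself being omitted.
Omitting a point does not change the Sobolev space. The origin is allowed
to lie on the boundary, so that, for example, a pair of tangent discs
belongs to $\cS$. We put $\cS_1=\{\Omega\in\cS:|\Omega|=1\}$. A set with a
finite real-analytic profile is called an \emph{analytic star-shaped
domain}.

The norm in $L^2(\Omega,d\sigma)$ is denoted by $\|\cdot\|$, and
$\|u\|_1^2=\|u\|^2+\int_\Omega|\nabla u|^2$ defines the norm in
$H^1(\Omega)$. Let $A_\Omega$ be the Neumann Laplacian, that is, the
operator in $L^2(\Omega,d\sigma)$ generated by the Dirichlet integral on
$H^1(\Omega)$. As usual for irregular sets, we put
$$
\mu_j(\Omega)=\inf_{\substack{V\subset H^1(\Omega)\\ \dim V=j+1}}\
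\max_{u\in V,\ \|u\|=1}\int_\Omega|\nabla u|^2 .
$$
The product $\mu_j(\Omega)|\Omega|$ is invariant under dilations.

\begin{theorem}\label{th1}
Let $k\ge1$, and let $M_k$ be the supremum of $\mu_k$ over analytic
star-shaped domains of unit area. Then

a) $\mu_k$ attains its maximum on $\cS_1$, and this maximum equals $M_k$;

b) each sequence $\Omega_n\in\cS_1$ with $\mu_k(\Omega_n)\to M_k$ has a
subsequence for which $|\Omega_n\triangle G|\to0$, where $G\in\cS_1$ is a
maximizer.
\end{theorem}

The next statement is a Neumann counterpart, in our class, of the theorem
of Buttazzo and Dal Maso on Dirichlet eigenvalues \cite{BD}.

\begin{theorem}\label{th2}
Let $\mathcal F:[0,\infty)^k\to\R$ be upper semicontinuous and
nondecreasing in each variable. Then
$\mathcal F(\mu_1(\Omega),\dots,\mu_k(\Omega))$ attains its maximum on
$\cS_1$.
\end{theorem}

Both theorems are derived from the following alternative.

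\begin{theorem}\label{th3}
Let $\Omega_n\in\cS_1$ and $\mu_j(\Omega_n)\to m_j<\infty$ for
$1\le j\le k$, with $m_k>0$. Then at least one of the following holds:

a) there is $G\in\cS_1$ such that $|\Omega_n\triangle G|\to0$ along a
subsequence and $\mu_j(G)\ge m_j$ for $1\le j\le k$;

b) there is $\Omega'\in\cS_1$ such that $\mu_j(\Omega')>m_j$ for every
$j\le k$ with $m_j>0$.
\end{theorem}

Section~2 contains estimates valid for all star-shaped sets. In Section~3
we describe the limit of the sequence $\Omega_n$. When this limit is not
an open set, a competitor is constructed in Section~4, and its eigenvalues
are estimated in Section~5; this proves Theorem~\ref{th3}.
Theorems~\ref{th1} and~\ref{th2} are proved in Section~6. The last section
discusses the scope of the results.

\section{Estimates uniform with respect to the domain}

For $u\in H^1(\Omega)$ and almost every $\theta$ we have
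$u(t,\theta)^2\le2\int_{t-1}^t(u^2+u_t^2)\,ds$ for all $t<h(\theta)$.
Hence
\begin{equation}\label{trace}
\int_{\{h>-L\}}\ \sup_{-L<t<h(\theta)}u(t,\theta)^2\,d\theta
\le C_L\|u\|_1^2 ,
\end{equation}
with $C_L$ independent of $\Omega\in\cS$.

We call $\Omega\in\cS$ \emph{reduced} if, whenever $b>h(\theta)$, each
neighbourhood of $\theta$ contains a set of positive measure on which
$h<b$. Any $\Omega\in\cS$ is contained in a reduced set of the same area,
called its \emph{reduction}. Its profile is
$\sup_{I\ni\theta}\operatorname{ess\,inf}_Ih$, the supremum being over
open arcs. We write $\nabla^\perp\psi=(\psi_\theta,-\psi_t)$.

\begin{lemma}\label{stream}
Let $\Omega$ be reduced. Let $X=(X^1,X^2)$ and $g$ belong to $L^2(\cC)$,
vanish almost everywhere outside $\Omega$ and for all large $t$, and
satisfy $\operatorname{div}X=-g$ in $\cC$. Put
$$
Y(t,\theta)=\int_t^\infty g(s,\theta)\,ds,\qquad
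\psi(t,\theta)=\int_t^\infty X^2(s,\theta)\,ds .
$$
Then $\psi\in H^1_{\rm loc}(\cC)$ and $X=(Y,0)+\nabla^\perp\psi$. For
every $\theta$ the trace of $\psi$ on the ray
$(h(\theta),\infty)\times\{\theta\}$ vanishes, and
\begin{equation}\label{orth}
\int_\Omega\nabla u\cdot\nabla^\perp(\zeta\psi)=0,\qquad
u\in H^1(\Omega),\quad\zeta\in C_c^\infty(\cC).
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi_t=-X^2$. The distribution $\psi_\theta-X^1+Y$ has zero
derivative in $t$ and vanishes for large $t$, so it is zero. This gives
the representation of $X$ and the regularity of $\psi$.

For almost every $\theta$ the function $\psi(\cdot,\theta)$ vanishes on
$(h(\theta),\infty)$. For each $b$ the trace
$\psi(\cdot,\theta)\in L^2(b,\infty)$ depends continuously on $\theta$.
As $\Omega$ is reduced, the vanishing holds for all $\theta$.

If $x\in\cC\setminus\Omega$, then $\psi$ vanishes on a radius of each
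small disc centred at $x$. By the Poincar\'e inequality, the mean of
$|\psi|$ over this disc is bounded by a constant times the $L^2$ norm of
$\nabla\psi$ on it, and so tends to zero with the radius. Thus the precise
representative of $\zeta\psi$ vanishes everywhere outside $\Omega$. We now
use the Havin--Bagby theorem \cite[Theorem~9.1.3]{AH}: a function in
$H^1(\R^2)$ whose precise representative vanishes quasi-everywhere outside
an open set $\Omega$ is a limit in $H^1$ of functions in
$C_c^\infty(\Omega)$. For such functions in place of $\zeta\psi$,
identity (\ref{orth}) follows by integration by parts.
\end{proof}

\begin{lemma}\label{usc}
Let $G\in\cS$ be reduced, $\Omega_n\in\cS$ and
$|\Omega_n\triangle G|\to0$. Then
$\limsup\mu_j(\Omega_n)\le\mu_j(G)$ for all $j$.
\end{lemma}

\begin{proof}
On $C_c^\infty(\cC)$, both quadratic forms in the definition of
$\mu_j(\Omega_n)$ converge to those of $G$. It therefore suffices to show
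that the restrictions of these functions are dense in $H^1(G)$.

Functions $u\in H^1(G)$ vanishing for large $|t|$ are dense. Indeed, one
first truncates the values and then multiplies by a cut-off function
$\chi(t/R)$, whose Dirichlet integral is $O(1/R)$. Take such a $u$, and let
$v\in H^1(G)$ be orthogonal to $C_c^\infty(\cC)$. Choose
$\chi\in C_c^\infty(\R)$ with $\chi(t)=1$ near the support of $u$. The
functions $X=\chi\nabla v$ and $g=-\chi e^{2t}v-\chi'v_t$, extended by zero
outside $G$, satisfy the hypotheses of Lemma~\ref{stream}. The scalar
product of $v$ and $u$ in $H^1(G)$ equals
$$
\int_G(X\cdot\nabla u-gu)=\int_G\partial_t(Yu)
+\int_G\nabla u\cdot\nabla^\perp\psi .
$$
The first integral on the right vanishes on almost every ray, since $Y=0$
at its upper end. The second vanishes by (\ref{orth}). Hence $v=0$.
\end{proof}

All squares below have sides parallel to the coordinate lines of $\cC$.
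The mean of $u$ over a square $Q$, with respect to $dt\,d\theta$, is
denoted by $u_Q$.

\begin{lemma}\label{holder}
There is an absolute constant $\alpha\in(0,1/2)$ with the following
property. Let $\Omega$ be reduced, and let $Q\subset\Omega\cap\{|t|<L\}$
be an open square with side $\ell\le1/4$. Then each $u$ in the domain of
$A_\Omega$ satisfies
$$
\sup_Q|u-u_Q|\le C_L\,\ell^\alpha\,(\|u\|_1+\|A_\Omega u\|),
$$
where $C_L$ depends only on $L$.
\end{lemma}

\begin{proof}
Assume that $\|u\|_1+\|A_\Omega u\|=1$. Let $\chi(t)$ be smooth, equal to
one for $t\le L+1$ and to zero for $t\ge L+2$. We apply Lemma~\ref{stream}
to $X=\chi\nabla u$ and $g=\chi e^{2t}A_\Omega u-\chi'u_t$, extended by
zero. Fix $x\in Q$, let $S_r$ be the square with centre $x$ and side $2r$,
and put $E(r)=\int_{S_r}|\nabla\psi|^2$. The Cauchy--Schwarz inequality in
the definition of $Y$ gives
\begin{equation}\label{Y}
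\int_{S_r}Y^2\le C_Lr\quad(r\le1),\qquad\text{and hence}\qquad
E(1)\le C_L .
\end{equation}

Let $r\le1/4$. If $\zeta$ is a cut-off function supported in $S_{4r}$ and
$c$ is a constant such that
$\int_\Omega\nabla u\cdot\nabla^\perp(\zeta^2(\psi-c))=0$, then the
representation of $X$ yields
\begin{equation}\label{cacc}
\int\zeta^2|\nabla\psi|^2\le C\int\zeta^2Y^2
+C\int(\psi-c)^2|\nabla\zeta|^2 .
\end{equation}
There are two cases. If $S_{2r}\subset\Omega$, take $\zeta$ supported in
$S_{2r}$ and equal to one on $S_r$, and let $c$ be the mean of $\psi$ over
$S_{2r}\setminus S_r$. Otherwise take $\zeta=1$ on $S_{2r}$ and $c=0$,
which is admissible by (\ref{orth}). In the second case $\psi$ vanishes on
a ray crossing the upper part of the frame $S_{4r}\setminus S_{2r}$. In
both cases the Poincar\'e inequality on the frame applies to the last
integral in (\ref{cacc}), and we get
$$
E(r)\le C_0\bigl(E(4r)-E(r)\bigr)+C_Lr
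$$
with an absolute constant $C_0$. Thus
$E(r)\le\frac{C_0}{C_0+1}E(4r)+C_Lr$. Iteration gives
$E(r)\le C_Lr^{2\alpha}$ for some absolute $\alpha\in(0,1/2)$. By
(\ref{Y}) it follows that
$\int_{S_r\cap Q}|\nabla u|\le C_Lr^{1+\alpha}$. It remains to sum over
dyadic frames in the elementary inequality
$|u(x)-u_Q|\le C\int_Q|\nabla u(y)|\,|x-y|^{-1}dy$.
\end{proof}

\section{The limiting density}

Throughout Sections 3--5 the sequence $\Omega_n$ is as in
Theorem~\ref{th3}, and $h_n$ is the profile of $\Omega_n$. Passing to a
subsequence, we assume that $\mu_k(\Omega_n)\ge m_k/2$ and that the
indicators of $\Omega_n$ converge weakly-$*$ in $L^\infty(\cC)$ to a
function $p$, $0\le p\le1$.

\begin{lemma}\label{tight}
We have $|\Omega_n\cap\{t>L\}|\le Ce^{-2L}$ uniformly in $n$.
Consequently $|\Omega_n\cap E|\to\int_Ep\,d\sigma$ for each measurable
$E\subset\cC$, and $\int p\,d\sigma=1$.
\end{lemma}

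\begin{proof}
Let $\beta(r)=|\{\theta:h_n(\theta)>\log r\}|$. This function is
nonincreasing, and $\beta(r)\le2r^{-2}$ since $|\Omega_n|=1$. Consider the
continuous piecewise linear function of $|x|$ that vanishes outside
$(r,4r)$ and equals one on $(2r,3r)$. If $\beta(3r)>0$, its Rayleigh
quotient is at most $3\beta(r)/(r^2\beta(3r))$. The functions corresponding
to $r,4r,\dots,4^kr$ have disjoint supports. So either
$\beta(4^{k+1}r)=0$, or one of them has quotient at least $m_k/2$. In both
cases
$$
\beta(4^{k+1}r)\le\frac{6\beta(r)}{m_kr^2}\le\frac{12}{m_kr^4}.
$$
Integrating $r\beta(r)$ over $(e^L,\infty)$ gives the estimate.
\end{proof}

We define the solid part $G=\{t<h(\theta)\}$ of the limit by
$$
h(\theta)=\sup\{a:\ p=1\text{ a.e.\ on }(-\infty,a)\times I
\text{ for some open arc }I\ni\theta\}.
$$
The function $h$ is lower semicontinuous, $p=1$ almost everywhere on $G$,
and
\begin{equation}\label{void}
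\int_{(-\infty,a)\times I}(1-p)\,d\sigma>0
\quad\text{for all }a>h(\theta)\text{ and all open arcs }I\ni\theta .
\end{equation}
In particular, for such $a$ and $I$ and all large $n$, the set
$(-\infty,a)\times I$ is not contained in $\Omega_n$. A diagonal argument
gives the following statement on the presence of slits:
\begin{equation}\label{slit}
\text{if }a>h(\theta),\text{ there are }\theta_n\to\theta
\text{ such that }h_n(\theta_n)<a\text{ for all large }n.
\end{equation}

\begin{lemma}\label{dich}
Either statement a) of Theorem~\ref{th3} holds, or there are
$\delta\in(0,1/2)$ and a compact set $Z\subset\T$ such that $h|_Z$ is finite
and continuous and
\begin{equation}\label{comb}
\int_Z\int_{h(\theta)+2\delta}^\infty p\,e^{2t}\,dt\,d\theta>0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the measure
$d\nu=\bigl(\int_{h(\theta)}^\infty p\,e^{2t}dt\bigr)d\theta$ on $\T$. If
$\nu=0$, then $p$ is the indicator of $G$. Hence $|G|=1$ and
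$|\Omega_n\triangle G|\to0$. The set $G$ is reduced by (\ref{void}), and
Lemma~\ref{usc} gives a).

Let $\nu\ne0$. We show that $\nu(\{h=-\infty\})=0$. Otherwise, since $\nu$
has no atoms, there are points $\theta^0<\dots<\theta^{k+1}<\theta^0+2\pi$
with $h(\theta^i)=-\infty$ and $\nu((\theta^i,\theta^{i+1}))>0$. Fix a large
$R$. By (\ref{slit}) there are $\theta_n^i\to\theta^i$ with
$h_n(\theta_n^i)<-2R$. Let $u_i=\min\{(t/R+2)_+,1\}$ for
$\theta_n^i<\theta<\theta_n^{i+1}$, and $u_i=0$ for the other $\theta$.
These $k+1$ functions belong to $H^1(\Omega_n)$ and have disjoint supports.
Their Dirichlet integrals are at most $2\pi/R$, while
$$
\liminf_{n\to\infty}\|u_i\|^2\ge\nu((\theta^i,\theta^{i+1}))-\pi e^{-2R}.
$$
Letting $R\to\infty$ gives $m_k=0$, a contradiction. Thus $\nu$ is carried
by the set where $h$ is finite, and Lusin's theorem provides $Z$ and
$\delta$.
\end{proof}

From now on we assume (\ref{comb}) and prove statement b) of
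Theorem~\ref{th3}.

\section{Construction of the competing sets}

\emph{Constants.} Put
$$
\lambda_0=\tfrac12\min\{m_j:m_j>0\},\qquad b=\min_Zh-2,\qquad
B=\frac{e^{-2b}}{\delta^2\lambda_0}.
$$
For $L\ge\max_Z|h|+3$ consider the measure
$$
\rho(W)=\int_{Z\cap W}\int_{h(\theta)+2\delta}^Lp\,e^{2t}\,dt\,d\theta,
\qquad W\subset\T .
$$
By (\ref{comb}), we can choose first a small $\kappa\in(0,1)$ with
$B\kappa^2\le1$, and then a large $L$, so that
\begin{equation}\label{gamma}
\gamma:=\kappa\rho(\T)-B\kappa^2-\int_{\{t>L\}}p\,d\sigma>0 .
\end{equation}
These quantities are now fixed. Four more parameters $\ell,N,\omega,n$ will
be chosen, in this order. The letter $C$ denotes constants independent of
all four, and $o(1)$ refers to $n\to\infty$ with the other three fixed.

Since $h$ is lower semicontinuous on $\T$ and its restriction to the
compact set $Z$ is continuous,
$$
\eta(\ell):=\sup\{h(\theta)-h(\theta'):\ \theta\in Z,\ \theta'\in\T,\
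|\theta-\theta'|\le\ell\}\longrightarrow0\qquad(\ell\to0).
$$

\emph{Three partitions of the circle.} Take $\ell\le1/4$ such that
$2\pi/\ell$ is an integer and $\eta(\ell)\le1$. Let $N\ge1/\ell$ be a large
integer, put $\tau=N^{-2}$, and assume that $3\tau\le\delta$. Take $\omega$
such that
$$
\ell/(N\omega)\text{ is an integer},\qquad\omega\le N^{-4},\qquad
\eta(N\omega)<\tau .
$$
Divide $\T$ into open \emph{long arcs} $I$ of length $\ell$, each long arc
into open \emph{blocks} $K$ of length $N\omega$, and each block into $N$
open \emph{short arcs} of length $\omega$. Let $W_q$ be the union of the
$q$th short arcs of all the blocks. By (\ref{gamma}) and Lemma~\ref{tight},
one of the sets $W=W_q$, $1\le q\le N$, satisfies
\begin{equation}\label{W}
\kappa\rho(W)-B\kappa^2\int_{\R\times W}p\,d\sigma
-\int_{(L,\infty)\times W}p\,d\sigma\ge\frac\gamma N .
\end{equation}

In what follows, $K$ runs only over the blocks with $\rho(K\cap W)>0$, and
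$I$ only over the long arcs containing such blocks. All of them meet $Z$.
Hence the numbers $a_I=\inf_Ih$ and $a_K=\inf_Kh$ lie in
$[b+1,\max_Zh]$, and
\begin{equation}\label{heights}
a_I\le a_K\le a_I+\eta(\ell)\quad\text{if }K\subset I,\qquad
a_K\le h<a_K+\tau\quad\text{on }K\cap Z .
\end{equation}

\emph{Removal of teeth.} In each short arc $K\cap W$ choose points
$\theta_K^-<\theta_K^+$ of $Z$ such that
$\rho((\theta_K^-,\theta_K^+))\ge\frac12\rho(K\cap W)$. By (\ref{slit}) and
(\ref{heights}) there are $\theta_{K,n}^\pm\to\theta_K^\pm$ with
\begin{equation}\label{ends}
h_n(\theta_{K,n}^\pm)<a_K+\tau .
\end{equation}
For large $n$ the arc $e_{K,n}=(\theta_{K,n}^-,\theta_{K,n}^+)$ lies in
$K\cap W$. The set to be removed is
$$
D_n=\Omega_n\cap\bigcup_K\,[a_K+3\tau,\infty)\times e_{K,n}.
$$
By (\ref{ends}), the set $\Omega_n\setminus D_n$ is open and belongs to
$\cS$. For $\theta\in K$ put
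$$
\zeta_K(t)=\min\{(t-a_K-3\tau)_+/\delta,\,1\},\qquad
w(t,\theta)=1+2\kappa\zeta_K(t)-B\kappa^2\in[0,3].
$$
The weight $w$ measures the inertia of the removed teeth. By weak
convergence the limits
\begin{equation}\label{AI}
A_I=\lim_{n\to\infty}\int_{D_n\cap((-\infty,L)\times I)}w\,d\sigma
\end{equation}
exist, and $0\le A_I\le C\ell/N$ because $|I\cap W|=\ell/N$. If
$\theta\in K\cap Z$ and $t>h(\theta)+2\delta$, then $\zeta_K(t)=1$.
Therefore the choice of $\theta_K^\pm$, Lemma~\ref{tight} and (\ref{W})
give
\begin{equation}\label{gain}
\sum_IA_I-\lim_{n\to\infty}|D_n|\ge\frac\gamma N .
\end{equation}

\emph{Addition of material.} The function
$s\mapsto\int_{(-\infty,s)\times I}(1-p)\,d\sigma$ is continuous. It
vanishes for $s\le a_I$, and is positive for $s>a_I$ by (\ref{void}). It
does not depend on $N$ or $\omega$. Hence, if $N$ is large enough in terms
of $\ell$, there are $s_I\in[a_I,a_I+\ell/2]$ such that
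\begin{equation}\label{sI}
\int_{(a_I,s_I)\times I}(1-p)\,d\sigma=A_I .
\end{equation}
We define $\Omega_n'$ as the reduction of the set
$$
(\Omega_n\setminus D_n)\ \cup\ \bigcup_I(-\infty,s_I)\times I\ \cup\
\bigcup_K(-\infty,a_K)\times K\ \in\cS .
$$

Up to a null set, $\Omega_n'$ is the union of $\Omega_n\setminus D_n$, the
sets
$$
F_{I,n}=\bigl((a_I,s_I)\times I\bigr)\setminus(\Omega_n\setminus D_n),
$$
and the set $\Pi\setminus\Omega_n$, where $\Pi$ is the union of all the
sectors $(-\infty,a_I)\times I$ and $(-\infty,a_K)\times K$. The part of
$D_n$ in $(a_I,s_I)\times I$ has area at most $C\ell^2/N$. So (\ref{sI})
yields
\begin{equation}\label{F}
A_I+o(1)\le|F_{I,n}|\le A_I+C\ell^2/N+o(1).
\end{equation}
Since $\Pi\subset G$, we have $|\Pi\setminus\Omega_n|\to0$. The finitely
many sectors forming $\Pi$ lie in $\Omega_n'$ and do not depend on $n$. The
embedding $H^1\subset L^4$ in these plane sectors gives, uniformly in
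$u\in H^1(\Omega_n')$,
\begin{equation}\label{Pi}
\int_{\Pi\setminus\Omega_n}u^2\,d\sigma\le o(1)\|u\|_1^2 .
\end{equation}
Finally, (\ref{gain}) and (\ref{F}) show that the area has increased:
\begin{equation}\label{area}
|\Omega_n'|\ge1+\gamma/N+o(1).
\end{equation}

\section{Eigenvalues of the competing sets}

Put $\varepsilon(\ell)=\ell^\alpha+\eta(\ell)^{1/2}$, with $\alpha$ from
Lemma~\ref{holder}.

\begin{lemma}\label{compare}
There is a constant $C_1>0$, independent of $\ell,N,\omega,n$, such that
the following holds for $N$ large in terms of $\ell$ and all large $n$. If
$j\le k$, $\lambda_0\le\lambda\le m_k$ and $\mu_j(\Omega_n')<\lambda$, then
$$
\mu_j(\Omega_n)\le\lambda+C_1\varepsilon(\ell)/N .
$$
\end{lemma}

\begin{proof}
The spectral subspace of $A_{\Omega_n'}$ corresponding to $[0,\lambda]$
contains a subspace $V$ of dimension $j+1$. We shall construct a linear map
$u\mapsto\widetilde u$ from $V$ to $H^1(\Omega_n)$. In the estimates we
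take $\|u\|=1$, so that
$$
\int_{\Omega_n'}|\nabla u|^2\le\lambda,\qquad
\|A_{\Omega_n'}u\|\le\lambda .
$$

\emph{Step 1. A layer of small energy.} The $N^2$ sets
$$
\Omega_n\cap\bigcup_K\bigl(a_K+\tau+(i-1)\omega,\ a_K+\tau+i\omega\bigr)
\times e_{K,n},\qquad1\le i\le N^2,
$$
are disjoint and lie in $\Omega_n\setminus D_n$, since
$N^2\omega\le\tau$. Summing the Dirichlet integrals of an orthonormal basis
of $V$, we find one of these sets, $\Lambda$, such that
\begin{equation}\label{layer}
\int_\Lambda|\nabla u|^2\le(k+1)\lambda\tau
\qquad\text{for all }u\in V,\ \|u\|=1 .
\end{equation}
With $i$ the index of $\Lambda$, put $t_K=a_K+\tau+i\omega\le a_K+2\tau$.

Let $J$ run over the components of the open sets
$\{\theta\in e_{K,n}:h_n(\theta)>t_K\}$. Then $|J|\le\omega$, and by
(\ref{ends}) we have $h_n\le t_K$ at both ends of $J$. Hence the tooth
$\Omega_n\cap((t_K,\infty)\times J)$ is joined to the rest of $\Omega_n$
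only along $\{t_K\}\times J$. We introduce three families of squares,
$$
Q_J=(t_K-|J|,t_K)\times J,\qquad Q_K=(a_K-N\omega,a_K)\times K,\qquad
Q_I=(s_I-\ell,s_I)\times I .
$$
Each family is disjoint and lies in $\Omega_n'\cap\{|t|<L\}$, and
$Q_J\subset\Lambda$. Let $c_J,c_K,c_I$ be the means of $u$ over these
squares. By (\ref{trace}),
\begin{equation}\label{means}
\sum_J|J|c_J^2\le C,\qquad\sum_I\ell c_I^2\le C .
\end{equation}

\emph{Step 2. Extension to the teeth.} Let $\varphi_K(t)$ be the continuous
function equal to $1+\kappa\zeta_K(t)$ for $t\le L$, affine on $[L,L+N^2]$,
and zero for $t\ge L+N^2$. On the tooth above $J\subset K$ put
$$
\widetilde u(t,\theta)=c_J\varphi_K(t)
+\Bigl(1-\frac{t-t_K}{|J|}\Bigr)_+\bigl(u(2t_K-t,\theta)-c_J\bigr),
$$
and put $\widetilde u=u$ on the rest of $\Omega_n$. The traces on
$\{t_K\}\times J$ agree. The union of the teeth consists of $D_n$ and the
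thin set
$$
T_n=\Omega_n\cap\bigcup_K(t_K,a_K+3\tau)\times e_{K,n}.
$$

On $T_n$ we have $\varphi_K=1$. The Poincar\'e inequality in the squares
$Q_J$ together with (\ref{layer}) gives the first of the following
estimates, and (\ref{trace}) gives the second:
\begin{equation}\label{stub}
\int_{T_n}|\nabla\widetilde u|^2\le C\tau,\qquad
\int_{T_n}u^2\,d\sigma\le C\tau .
\end{equation}

On $D_n$ we have $\widetilde u=c\varphi_K$, where $c(\theta)=c_J$ for
$\theta\in J$. By (\ref{means}), the part $t>L$ contributes at most $C\tau$
to the Dirichlet integral. On the part $t<L$, since $t>b$ and
$\lambda\ge\lambda_0$,
$$
|\nabla\widetilde u|^2\le c^2\kappa^2\delta^{-2}
\le\lambda B\kappa^2c^2e^{2t},\qquad
\widetilde u^2\ge c^2(1+2\kappa\zeta_K).
$$
It follows that $\widetilde u\in H^1(\Omega_n)$ and
\begin{equation}\label{teeth}
\int_{D_n}|\nabla\widetilde u|^2-\lambda\int_{D_n}\widetilde u^2\,d\sigma
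\le C\tau-\lambda\int_{D_n\cap\{t<L\}}c^2w\,d\sigma .
\end{equation}

On $\Omega_n\setminus(D_n\cup T_n)$ the Dirichlet integral of
$\widetilde u=u$ is at most $\lambda$. By (\ref{Pi}) and (\ref{stub}),
\begin{equation}\label{mass}
\int_{\Omega_n\setminus(D_n\cup T_n)}\widetilde u^2\,d\sigma
\ge1-\sum_I\int_{F_{I,n}}u^2\,d\sigma-C\tau-o(1).
\end{equation}
Combining (\ref{stub})--(\ref{mass}), we obtain
\begin{equation}\label{balance}
\int_{\Omega_n}|\nabla\widetilde u|^2
-\lambda\int_{\Omega_n}\widetilde u^2\,d\sigma
\le\lambda\Bigl(\sum_I\int_{F_{I,n}}u^2\,d\sigma
-\int_{D_n\cap\{t<L\}}c^2w\,d\sigma\Bigr)+C\tau+o(1).
\end{equation}
We compare each of the two terms in parentheses with $\sum_IA_Ic_I^2$.

\emph{Step 3. The added material.} Since $F_{I,n}\subset Q_I$,
Lemma~\ref{holder} gives $|u-c_I|\le C\ell^\alpha$ on $F_{I,n}$. Hence
$u^2\le c_I^2+C\ell^\alpha(1+c_I^2)$ there. Using (\ref{F}), (\ref{means})
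and the bound $A_I\le C\ell/N$, we get
\begin{equation}\label{added}
\sum_I\int_{F_{I,n}}u^2\,d\sigma\le\sum_IA_Ic_I^2+\frac{C\ell^\alpha}N+o(1)
\le\frac CN+o(1).
\end{equation}

\emph{Step 4. The removed material.} For a square $Q=(a-|S|,a)\times S$ the
trace and Poincar\'e inequalities give
$$
\int_S|u(a,\theta)-u_Q|^2\,d\theta\le C|S|\int_Q|\nabla u|^2 .
$$
For $\theta\in J\subset K$ we pass from $c_J$ to $c_K$ through the values
$u(t_K,\theta)$ and $u(a_K,\theta)$. The open segment between these two
points lies in $\Omega_n'$ and has length at most $2\tau$. Therefore
$$
\sum_K\sum_{J\subset K}|J|(c_J-c_K)^2
\le C(\omega+\tau+N\omega)\int_{\Omega_n'}|\nabla u|^2\le C\tau .
$$
For $\theta\in K\subset I$ we pass from $c_K$ to $c_I$ through
$u(a_K,\theta)$ and $u(s_I,\theta)$. The open segment between these points
also lies in $\Omega_n'$, and by (\ref{heights}) its length is at most
$\ell+\eta(\ell)$. Hence
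$$
\sum_I\sum_{K\subset I}|K|(c_K-c_I)^2\le C(\ell+\eta(\ell)).
$$
Now $\sum_{J\subset K}|J|\le|K|/N$ and $\tau\le\ell/N$. Together with
(\ref{means}), this gives
$$
\sum_I\sum_{J\subset I}|J|(c_J-c_I)^2\le\frac{C\varepsilon(\ell)^2}N,\qquad
\sum_I\sum_{J\subset I}|J|c_I^2\le\frac CN .
$$
By the Cauchy--Schwarz inequality,
$\sum_I\sum_{J\subset I}|J|\,|c_J^2-c_I^2|\le C\varepsilon(\ell)/N$. The
part of $D_n\cap\{t<L\}$ above $J$ has area at most $C|J|$. So (\ref{AI})
yields
\begin{equation}\label{removed}
\int_{D_n\cap\{t<L\}}c^2w\,d\sigma
\ge\sum_IA_Ic_I^2-\frac{C\varepsilon(\ell)}N-o(1).
\end{equation}
Here, as in (\ref{added}), the term $o(1)$ is uniform in $u$, because
$c_I^2\le C/\ell$.

By (\ref{added}) and (\ref{removed}), the right-hand side of
(\ref{balance}) is at most $C\varepsilon(\ell)/N$ for large $n$. By
(\ref{mass}) and (\ref{added}), we have
$\int_{\Omega_n}\widetilde u^2d\sigma\ge1/2$ for large $N$ and $n$. Thus
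the image of $V$ has dimension $j+1$, and the Rayleigh quotient on it does
not exceed $\lambda+2C\varepsilon(\ell)/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By Lemma~\ref{dich} we may assume (\ref{comb}). Choose $\ell$ so that
$4C_1\varepsilon(\ell)<\lambda_0\gamma$, and then $N$ large and $\omega$ as
in Section~4. If $m_j>0$, the number
$\lambda=m_j-2C_1\varepsilon(\ell)/N$ lies in $[\lambda_0,m_k]$. Since
$\mu_j(\Omega_n)\to m_j$, Lemma~\ref{compare} shows that
$\mu_j(\Omega_n')\ge\lambda$ for all large $n$. By (\ref{area}), for large
$n$,
$$
\mu_j(\Omega_n')|\Omega_n'|\ge\lambda\Bigl(1+\frac\gamma{2N}\Bigr)
\ge m_j+\frac{\lambda_0\gamma-4C_1\varepsilon(\ell)}{2N}>m_j .
$$
The set $\Omega_n'$ does not depend on $j$. Its dilation to unit area
satisfies b).
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

We first show that irregular sets do not increase the supremum.

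\begin{lemma}\label{approx}
Let $\Omega\in\cS$ and $j\ge1$. Then $\mu_j(\Omega)|\Omega|\le M_j$.
\end{lemma}

\begin{proof}
Let $\D_r$ be the disc $|x|<r$. The set $\Omega$ contains a sector
$\Sigma=(-\infty,a)\times I$. For small $r$ and $u\in H^1(\Omega\cup\D_r)$,
the Poincar\'e inequality in $\D_r$ and the embedding
$H^1(\Sigma)\subset L^4(\Sigma)$ give
$$
\int_{\D_r}u^2\,d\sigma\le C\int_{\Sigma\cap\D_r}u^2\,d\sigma
+Cr^2\int_{\D_r}|\nabla u|^2\le Cr\|u\|_1^2 .
$$
Restricting test functions to $\Omega$, we get
$\liminf_{r\to0}\mu_j(\Omega\cup\D_r)\ge\mu_j(\Omega)$. So it suffices to
consider a star-shaped plane domain $\Omega$ containing the origin.

In the rest of the proof we use Cartesian coordinates. Let $\Phi$ map
$\D=\D_1$ conformally onto $\Omega$, with $\Phi(0)=0$. Star-shapedness is
equivalent to $\operatorname{Re}(z\Phi'/\Phi)>0$ \cite[\S\,2.5]{Du}. Hence
the sets $\Phi(\D_s)$, $s<1$, are analytic star-shaped domains, and their
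areas tend to $|\Omega|$ as $s\to1$. Their eigenvalues are the min-max
values of
$$
\int_\D|\nabla v|^2\Big/\int_\D s^2|\Phi'(sz)|^2v^2,\qquad v\in H^1(\D).
$$

We may assume that $\mu_j(\Omega)>0$. Let $0<\lambda<\mu_j(\Omega)$. The
spectrum of $A_\Omega$ in $[0,\lambda]$ consists of at most $j$
eigenvalues, counted with multiplicity. In particular, zero is a simple
isolated eigenvalue, so the Poincar\'e inequality holds in $\Omega$. It
implies $\int_\D|\Phi'|^2v^2\le C\|v\|_{H^1(\D)}^2$. Therefore the Fourier
coefficients $f_i(v)$ of $v\circ\Phi^{-1}$ with respect to the
corresponding orthonormal eigenfunctions are bounded functionals on
$H^1(\D)$. By the spectral theorem,
\begin{equation}\label{spec}
\lambda\int_\D|\Phi'|^2v^2\le\int_\D|\nabla v|^2+\lambda\sum_if_i(v)^2 .
\end{equation}

Let $P_s$ be the Poisson kernel, normalized to have integral one, and put
$R_\phi v(z)=v(e^{-i\phi}z)$. By subharmonicity,
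$|\Phi'(sz)|^2\le\int_\T P_s(\phi)|\Phi'(e^{i\phi}z)|^2d\phi$. Suppose that
$f_i(v)=0$ for all $i$. Applying (\ref{spec}) to $R_\phi v$ and averaging,
we obtain
$$
\lambda\int_\D|\Phi'(sz)|^2v^2\le\int_\D|\nabla v|^2
+\lambda\|v\|_{H^1(\D)}^2\sum_i\int_\T P_s(\phi)\,
\|f_i\circ R_\phi-f_i\|_{H^1(\D)^*}^2\,d\phi .
$$
Rotations form a strongly continuous unitary group on $H^1(\D)$, so the
last sum tends to zero as $s\to1$. One of the $f_i$ does not vanish on
constants, so $\|v\|_{H^1(\D)}^2\le C\int_\D|\nabla v|^2$ for the functions
considered. They form a subspace of codimension at most $j$. Hence
$\liminf_{s\to1}\mu_j(\Phi(\D_s))\ge\lambda$, and $M_j\ge\lambda|\Omega|$.
It remains to let $\lambda\to\mu_j(\Omega)$.
\end{proof}

Kr\"oger's inequality \cite{Kr} states that $\mu_j(\Omega)|\Omega|\le8\pi j$
for bounded smooth plane domains. With Lemma~\ref{approx} it gives
\begin{equation}\label{sup}
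0<\sup_{\cS_1}\mu_j=M_j\le8\pi j,\qquad j\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\Omega_n\in\cS_1$ and $\mu_k(\Omega_n)\to M_k$. Pass to a subsequence
along which $\mu_1,\dots,\mu_k$ converge. Statement b) of Theorem~\ref{th3}
would contradict (\ref{sup}). So statement a) of that theorem holds, and
the limit $G\in\cS_1$ has $\mu_k(G)=M_k$. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By (\ref{sup}), there is a maximizing sequence along which $\mu_j\to m_j$
for $j\le k$. By upper semicontinuity, $\mathcal F(m_1,\dots,m_k)$ is at
least the supremum in question. There is a set $\Omega\in\cS_1$ with
$\mu_j(\Omega)\ge m_j$ for all $j\le k$: if $m_k=0$ any set will do, and if
$m_k>0$ either case of Theorem~\ref{th3} provides one. By monotonicity,
$\Omega$ is a maximizer.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{th2} covers, for example, the sum and the product of
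$\mu_1,\dots,\mu_k$. Nothing is asserted here about the boundedness or
regularity of the maximizers, or about the discreteness of their spectra.
For them the numbers $\mu_j$ are the min-max values of Section~1.

The comparison argument uses the two restrictions on the class in different
ways. In the plane, two neighbouring slits isolate a tooth, which can be
removed and given its own test function. In higher dimensions thin radial
holes do not isolate anything. Star-shapedness guarantees that filling the
bottom of the slits leads to an admissible set. In a general simply
connected domain, the space near the bases of one family of teeth may be
occupied by the teeth of another family, and filling it would create holes.
Existence of maximizers for $k\ge3$ among all simply connected domains, and
among all open sets, remains open.

\end{document}
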